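\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\HH}{\mathrm H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\pr}{pr}

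\begin{document}
\title[The Gromov norm of complex hyperbolic manifolds]{Boundary cocycles and the Gromov norm of complex hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gromov norm on the second homology of a closed complex hyperbolic manifold of complex dimension at least two. In contrast with the theorem of Thurston and Gabai for $3$-manifolds, its unit ball is not a polyhedron as soon as the manifold carries a non-zero holomorphic $2$-form: at the point dual to the K\"ahler class, the norm grows quadratically in the directions of Hodge type $(2,0)+(0,2)$. In complex dimension two, the norm is polyhedral only for fake projective planes. We also show that the norm is always differentiable at this point, and that the face supported by the K\"ahler class is spanned by the totally geodesic complex submanifolds. The proofs differentiate, transversally to chains, the integral formula for boundary cocycles that underlies the rigidity of maximal representations.
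\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Gromov norm of locally symmetric spaces}
The Gromov norm $\|a\|$ of a real homology class $a$ is the infimum of the $\ell^1$-norms of the singular cycles that represent it \cite{Gro82}. In degree two it measures, up to taking multiples, the least genus of a surface that maps onto the class. We call it \emph{polyhedral} if it is the maximum of finitely many linear forms.

It is polyhedral in the main cases where it is understood. For closed oriented $3$-manifolds, Gabai \cite{Gab} identified it with twice the Thurston norm, whose unit ball is a rational polyhedron \cite{Thu}. For irreducible closed locally symmetric spaces of higher rank, the work of Burger and Monod shows that it is the maximum of the absolute values of the normalized K\"ahler classes of the Hermitian factors (see \cite{BM} and \cite[\S2.1]{BIW}). Calegari proved polyhedrality for hyperbolic graphs of free groups with cyclic edge groups \cite{Cal08}. The relative version of the norm, stable commutator length, is piecewise linear in free groups and in many graphs of groups \cite{Cal09b,Chen}.

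Gromov asked whether such filling invariants are always rational \cite[6.C]{Gro93}. They are not \cite{Zhu,HL}, but the groups in these examples are not hyperbolic. It is thus natural to ask whether the theorem of Thurston and Gabai extends to negatively curved manifolds of higher dimension, and first of all to locally symmetric ones. As far as we know, polyhedrality has not been decided for any closed locally symmetric space of rank one, of dimension at least four, with $b_2\geq2$.

The purpose of this paper is to answer this question negatively. Throughout, $\X$ is the complex hyperbolic space of complex dimension $n\geq2$ and holomorphic sectional curvature $-1$, with K\"ahler form $\omega$. We fix a torsion-free cocompact lattice $\G$ in $G=\PU(1,n)$, and we set $M=\G\backslash\X$ and $\kappa=[\omega]/\pi\in\HH^2(M,\R)$. A closed immersed totally geodesic complex submanifold $N$ of dimension $k\geq1$ defines a class $v_N\in\HH_2(M,\R)$ by
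$$\alpha(v_N)=\pi\,\frac{\int_N\alpha\wedge\omega^{k-1}}{\int_N\omega^k},\qquad \alpha\in\HH^2(M,\R).$$
It satisfies $\|v_N\|=\kappa(v_N)=1$ (Lemma~\ref{lem:MW}). We allow $N=M$ and write $v=v_M$. Let $V\subset\HH_2(M,\R)$ be the annihilator of $\HH^{1,1}(M)$. Its real dimension is $2h^{2,0}(M)$. Our main result says that the unit sphere is curved at $v$ in all the directions of $V$.

\begin{theorem}\label{thm:round}
There is a constant $C\geq1$, depending on $M$, such that every $a\in V$ with $\|a\|\leq1$ satisfies
$$1+C^{-1}\|a\|^2\ \leq\ \|v+a\|\ \leq\ 1+C\|a\|^2.$$
In particular, if $M$ carries a non-zero holomorphic $2$-form, then the Gromov norm on $\HH_2(M,\R)$ is not polyhedral.
\end{theorem}

For surfaces this gives a complete answer. Recall that a complex hyperbolic surface with the Betti numbers of $\C\mathbf P^2$ is a \emph{fake projective plane}. There are fifty of them up to isometry \cite{PY,CS}.

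\begin{corollary}\label{cor:surfaces}
If $n=2$, the Gromov norm on $\HH_2(M,\R)$ is polyhedral if and only if $M$ is a fake projective plane. For every $n\geq2$ there are closed complex hyperbolic $n$-manifolds for which it is not polyhedral.
\end{corollary}

In the remaining directions, we describe the unit ball to first order.

\begin{theorem}\label{thm:face}
The Gromov norm on $\HH_2(M,\R)$ is differentiable at $v$, with differential $\kappa$. The face
$$F=\{a\in\HH_2(M,\R)\ :\ \|a\|=\kappa(a)=1\}$$
is the closed convex hull of the classes $v_N$. In particular, the norm is not polyhedral unless these classes span $\HH_2(M,\R)$.
\end{theorem}

\begin{remark}
The closest earlier result concerns hyperbolic surfaces with boundary. Calegari \cite{Cal09a} showed that the boundary of such a surface lies, projectively, in the interior of a codimension one face of the ball of stable commutator length, and that this face is dual to the rotation quasimorphism. For $n\geq 2$ the supporting hyperplane is still unique, but the face is in general smaller. It is a single point when $M$ has no proper closed totally geodesic complex submanifold of positive dimension.
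\end{remark}

\subsection{Boundary cocycles and maximal classes}
Our method comes from the study of maximal representations. Duchesne, L\'ecureux and Pozzetti \cite{DLP} extended this theory to infinite dimensional targets. Following Burger and Iozzi \cite{BI08,BI09} and Pozzetti \cite{Poz}, they use a boundary map to represent the pulled back K\"ahler class by a bounded cocycle $c$ on $\partial\X$, and they average $c$ over $\GG$. The average is a multiple of the Cartan invariant. In the maximal case this forces $c$ to be extremal on almost every chain \cite[Proposition 5.10, Corollary 6.1]{DLP}.

This part of their argument uses nothing about the target except the bound on $c$, and we apply it when there is no representation at all. By the Hahn--Banach theorem, every supporting hyperplane of the unit ball provides a bounded class. We prove the following rigidity statement for such classes, in which $|\cdot|$ is any norm on $\HH^{2,0}(M)$.

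\begin{theorem}\label{thm:max}
Let $\widehat\alpha\in\HH^2_b(\G,\R)$ have norm at most $1$, and let $\alpha$ be its image in $\HH^2(M,\R)$.
\begin{enumerate}
\item We have $|\alpha^{2,0}|^2\leq C\,(1-\alpha(v))$, where $C$ does not depend on $\widehat\alpha$.
\item If $\alpha(v)=1$, then $\widehat\alpha$ is the bounded K\"ahler class of $\G$.
\end{enumerate}
\end{theorem}

When $\widehat\alpha$ comes from a maximal representation in a Hermitian Lie group, the second assertion follows from the classification of these representations \cite{Cor,BI08,KM,CM}. That classification uses harmonic maps to the target or its incidence geometry, and neither is available for a general class.

\begin{question}
Can the Gromov norm on the second homology of a closed real hyperbolic manifold fail to be polyhedral? Does the norm of a complex hyperbolic manifold take irrational values on integral classes? Our arguments decide neither point.
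\end{question}

\subsection{Geometry near chains}
A \emph{chain} is the boundary of a complex geodesic of $\X$. The Cartan invariant of three boundary points is extremal exactly when they lie on a chain. Both inequalities of Theorem~\ref{thm:round} come from triples that are close to a chain.

On the side of homology, a cycle whose norm is close to its K\"ahler area consists mostly of triangles that almost lie in complex geodesics. Holomorphic $2$-forms vanish on complex geodesics, and an estimate of the error gives the lower bound.

On the side of cohomology, write $c(x,y,z)=h(x,y)+h(y,z)+h(z,x)$. The mixed second derivative of $h$ is a closed current $\Theta$ that represents $\alpha$ on the unit tangent bundle. The function $1-c$ is non-negative and has small average on positive triples of a chain, so its first derivatives are small there, in the sense of distributions. This controls the components of $\Theta$ that detect $\alpha^{2,0}$, and gives the upper bound. If $\alpha(v)=1$, the second derivatives are measures, and these are invariant under $\SU(1,1)$. Ratner's theorem and the equation $d\Theta=0$ then show that $\Theta$ is $G$-invariant.

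Ratner's theorems and the foliation by complex geodesics were used for maximal representations by Koziarz and Maubon \cite{KM}. The study of nearly optimal cycles through invariant measures goes back to Jungreis \cite{Jun}. The current $\Theta$ is analogous to the symplectic form associated with a cross-ratio \cite{Ota}.

\subsection*{Outline of the paper}
Section~\ref{sec:geom} contains the geometric preliminaries, and Section~\ref{sec:bc} what we need from bounded cohomology. Section~\ref{sec:cycles} deals with cycles and determines the face $F$. Section~\ref{sec:cocycles} deals with cocycles and proves Theorem~\ref{thm:max}. Theorems~\ref{thm:round} and~\ref{thm:face} and Corollary~\ref{cor:surfaces} are deduced in Section~\ref{sec:ball}.

\section{Complex hyperbolic manifolds}\label{sec:geom}

\subsection{Notation}
We refer to \cite{Gol} for complex hyperbolic geometry. The sectional curvature of $\X$ lies in $[-1,-1/4]$. We write $S=\partial\X$, and $S^{(k)}$ for the space of $k$-tuples of distinct points of $S$. The group $G$ is transitive on $S^{(2)}$. The space $S^{(3)}$ is connected, because $S$ is a sphere of dimension at least $3$, and $\G$ acts cocompactly on it. The Haar measure of $G$ is normalized so that $\GG$ has mass $1$.

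Let $e_0,\dots,e_n$ be a basis of $\C^{1,n}$ in which the Hermitian form is $\mathrm{diag}(1,-1,\dots,-1)$. The plane $E_0=\C e_0\oplus\C e_1$ defines a complex geodesic $D_0$ and a subgroup $W=\SU(E_0)\simeq\SL_2(\R)$ of $G$. The Lie algebra of $G$ splits into isotypic components under $W$:
$$\fg=\fw\oplus\fz\oplus\fq.$$
Here $\fw$ is the Lie algebra of $W$, $\fz$ is its centralizer, and $\fq\simeq\mathrm{Hom}_\C(E_0^\perp,E_0)$. We fix a unit vector tangent to $D_0$ at $[e_0]$. Its orbit map is a submersion $G\to T^1\X$, and its stabilizer has Lie algebra $\fz$. We denote by $x_0,y_0\in\partial D_0$ the endpoints of the geodesic tangent to this vector, and by $\pr\colon T^1M\to M$ the projection.

By a \emph{current} we mean a differential form with distribution coefficients. Currents can be pulled back by submersions. If $\Theta$ is a current of degree two on $T^1M$ and $A,B\in\fg$, we pull $\Theta$ back to $\GG$ and evaluate it on the left invariant vector fields $A,B$. The resulting distribution is denoted by $\Theta(A,B)$.

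\subsection{Totally geodesic subspaces and invariant measures}
A totally geodesic complex subspace $\Y\subset\X$ of dimension $k\geq1$ is \emph{periodic} if its stabilizer in $\G$ acts cocompactly on it. It then covers a closed immersed submanifold $N$ of $M$. There are countably many periodic subspaces, since each is determined by its stabilizer, which is finitely generated. The complex geodesics of $\Y$ form a manifold of real dimension $4(k-1)$. Hence
$$Z_\Y=\{g\in G\ :\ gD_0\subset\Y\}$$
is a submanifold of $G$ of codimension $4(n-k)$.

We use Ratner's theorem \cite{Rat}: an ergodic probability measure on $\GG$ for a connected subgroup generated by unipotent one-parameter groups is the $L$-invariant measure on a closed orbit $\G gL$, for some closed connected subgroup $L$ containing the given one. The following consequence is well known.

\begin{proposition}\label{prop:ratner}
Let $\mu$ be an ergodic $W$-invariant probability measure on $\GG$. There is a periodic subspace $\Y$ such that $\mu$ is carried by the image of $Z_\Y$. The map $g\mapsto g(T_{[e_0]}D_0)$ sends $\mu$ to the homogeneous probability measure on the space of complex lines tangent to $N$. If $\Y=\X$, then $\mu$ is the Haar measure.
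\end{proposition}

\begin{proof}
Let $g,L$ be given by Ratner's theorem, and let $\fl$ be the Lie algebra of $L$. The group $W$ preserves a real form $E_\R\simeq\R^2$ of $E_0$ on which the Hermitian form is purely imaginary. The operators
$$X_{w,u}=\langle\cdot,u\rangle w-\langle\cdot,w\rangle u,\qquad w\in E_\R,\ u\in E_0^\perp,$$
identify $\fq$ with $E_\R\otimes_\R E_0^\perp$. Since $\fl$ is a $W$-submodule, $\fl=\fw\oplus(\fl\cap\fz)\oplus(E_\R\otimes U)$ for a real subspace $U$ of $E_0^\perp$.

Let $w,w'$ be a basis of $E_\R$ and let $u\in U$ be non-zero. The bracket $[X_{w,u},X_{w',u}]$ acts on $E_0$ by the non-zero imaginary scalar $s=-\langle u,u\rangle\langle w,w'\rangle$, and on $u$ by $-2s$. Its bracket with $X_{w,u}$ is therefore a non-zero real multiple of $X_{w,iu}$. So $U$ is a complex subspace. It follows that $L$ preserves $E=E_0\oplus U$ and contains the image of $\SU(E)$. Let $\Y$ be the subspace defined by $gE$. The group $gLg^{-1}$ is transitive on the complex lines tangent to $\Y$, and its intersection with $\G$ is cocompact in it. All the assertions follow.
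\end{proof}

\subsection{Holomorphic forms and the unit tangent bundle}
The next lemma computes the $(0,2)$-part of a class from those components of a representative that involve a direction of $\fw$.

\begin{lemma}\label{lem:Psi}
Let $\eta$ be a holomorphic $2$-form on $M$. There is a closed smooth form $\Psi$ of degree $4n-3$ on $T^1M$ with the following properties.
\begin{enumerate}
\item For every $2$-form $\alpha$ on $M$,
$$\int_{T^1M}\pr^*\alpha\wedge\Psi=C_n\int_M\alpha\wedge\eta\wedge\omega^{n-2},\qquad\text{with } C_n\neq0.$$
\item There are finitely many $A_i\in\fw$, $B_i\in\fg$ and $\psi_i\in C^\infty(\GG,\C)$ such that every current $\Theta$ of degree two on $T^1M$ satisfies
$$\int_{T^1M}\Theta\wedge\Psi=\sum_i\langle\Theta(A_i,B_i),\psi_i\rangle.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(m_{ij})$ be the Maurer--Cartan form of $G$, with values in $\mathfrak{su}(1,n)$. Set $\sigma_j=m_{j0}$ for $j\geq1$ and $\tau_j=m_{j1}$ for $j\geq2$. The $\sigma_j$ span the forms of type $(1,0)$ on $\X$, and $\omega$ is a positive multiple of $i\sum\sigma_j\wedge\bar\sigma_j$. The structure equation gives
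$$dm_{00}=\sum_{j\geq1}\sigma_j\wedge\bar\sigma_j,\qquad dm_{11}=-\sigma_1\wedge\bar\sigma_1-\sum_{j\geq2}\tau_j\wedge\bar\tau_j.$$
The two forms
$$\vartheta=i(m_{00}-m_{11}),\qquad \omega_T=i\,d(m_{00}+m_{11})=i\sum_{j\geq2}(\sigma_j\wedge\bar\sigma_j-\tau_j\wedge\bar\tau_j)$$
descend to $T^1M$. The second is closed; up to a constant it is the transverse form of \cite{KM}. We define
$$\Psi=\vartheta\wedge\pr^*\eta\wedge\omega_T^{2n-3}.$$
The form $\eta$ is closed, so $d\Psi=d\vartheta\wedge\pr^*\eta\wedge\omega_T^{2n-3}$. Each monomial in this product has $1+2+(2n-3)=2n$ factors among the $2n-1$ forms $\sigma_j,\tau_j$. Hence $d\Psi=0$.

In $\pr^*\alpha\wedge\Psi$, all the $\tau_j$ and $\bar\tau_j$ must come from $\omega_T$. The only term of $\omega_T^{2n-3}$ that contributes is thus a non-zero multiple of
$$\Big(i\sum_{j\geq2}\tau_j\wedge\bar\tau_j\Big)^{n-1}\wedge\Big(i\sum_{j\geq2}\sigma_j\wedge\bar\sigma_j\Big)^{n-2}.$$
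The first factor, together with $\vartheta$, is an invariant volume form on the fibers of $\pr$. The average of the second factor over a fiber is a non-zero positive $\U(n)$-invariant form, hence a positive multiple of $\omega^{n-2}$. This proves (1).

Call \emph{transverse} the $4n-4$ forms $\sigma_j,\bar\sigma_j,\tau_j,\bar\tau_j$ with $j\geq2$. They are dual to $\fq$, while $\vartheta,\sigma_1,\bar\sigma_1$ are dual to $\fw$. Every monomial of $\eta$ contains a transverse form, so every monomial of $\Psi$ contains at least $4n-5$ of them. The terms of $\Theta$ with two transverse factors therefore do not contribute to $\Theta\wedge\Psi$. This proves (2).
\end{proof}

\section{Bounded cohomology and the K\"ahler class}\label{sec:bc}

\subsection{Ideal cycles}
Let $\eta$ be a closed $2$-form on $M$, and let $f$ be a smooth function on $T^1M$ that is \emph{odd}, meaning $f(-u)=-f(u)$. For $p,q,r\in\X$ we set
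$$c_\eta(p,q,r)=\int_{\Delta(p,q,r)}\eta,\qquad c_f(p,q,r)=\int_{[p,q]}f+\int_{[q,r]}f+\int_{[r,p]}f.$$
Here $\Delta(p,q,r)$ is any triangle with geodesic sides, and $f$ is integrated over the unit tangent vectors of each side. These are $\G$-invariant alternating cocycles, of the kind studied by Barge and Ghys \cite{BG}.

They extend continuously to the triples of $\X\cup S$ without a repeated ideal vertex. Indeed, let such a triple vary in a compact set. At distance $s$ from a base point, two sides that go to the same vertex are $O(e^{-s/2})$ apart, and so are their tangent vectors. Cutting off the corners at distance $s$ thus changes both cocycles by $O(e^{-s/2})$, and the truncated polygon varies continuously. We give the value $0$ to triples with a repeated vertex, and obtain invariant alternating cocycles on $\X\cup S$. They are bounded on $S^{(3)}$, by cocompactness.

The restriction of $c_\omega/\pi$ to $S^{(3)}$ is the \emph{Cartan cocycle} $\beta$. It is smooth and $G$-invariant, takes values in $[-1,1]$, and equals $1$ exactly on the positively oriented triples of a chain \cite[\S7.1]{Gol}.

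\begin{lemma}\label{lem:ideal}
Let $a\in\HH_2(M,\R)$ and $\varepsilon>0$. There are finitely many $t_j\in S^{(3)}$ and $r_j>0$ with $\sum r_j\leq\|a\|+\varepsilon$ such that, for all $\eta$ and $f$ as above,
$$\sum_j r_jc_\eta(t_j)=[\eta](a),\qquad\sum_j r_jc_f(t_j)=0.$$
In particular,
\begin{equation}\label{eq:deficit}
0\leq\sum_j r_j\,(1-\beta(t_j))\leq\|a\|+\varepsilon-\kappa(a).
\end{equation}
\end{lemma}

\begin{proof}
Since $M$ is aspherical, $a$ is represented by a homogeneous group cycle $\sum r_j(\gamma_0^j,\gamma_1^j,\gamma_2^j)$ with $\sum|r_j|\leq\|a\|+\varepsilon$. For an invariant cocycle $c$ on $\X\cup S$, the sum $\sum r_jc(\gamma_0^jp,\gamma_1^jp,\gamma_2^jp)$ does not depend on $p$. For $p\in\X$ it equals $[\eta](a)$ if $c=c_\eta$, and $0$ if $c=c_f$. Now take $p\in S$, discard the degenerate triples, and transpose two vertices whenever $r_j<0$.
\end{proof}

The lemma shows that $\|\cdot\|$ is a norm and that $|\kappa(a)|\leq\|a\|$.

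\subsection{Boundary cocycles and the integral formula}
Let $\nu$ be a smooth positive probability measure on $S$. By a \emph{boundary cocycle} we mean a $\G$-invariant alternating cocycle $c\in L^\infty(S^3)$. Burger and Monod \cite{BM} proved that sending $c$ to the class of
\begin{equation}\label{eq:BM}
(\gamma_0,\gamma_1,\gamma_2)\longmapsto\int_{S^3}c\ d(\gamma_0\nu)\,d(\gamma_1\nu)\,d(\gamma_2\nu)
\end{equation}
is an isometric isomorphism from the space of boundary cocycles to $\HH^2_b(\G,\R)$. The cocycle $\beta$ corresponds to the bounded K\"ahler class, and it spans the $G$-invariant boundary cocycles.

Let $\alpha\in\HH^2(M,\R)$ be the ordinary class of $c$. The transfer to $G$ is given by averaging over $\GG$, both on boundary cocycles and on differential forms. The average of a closed form representing $\alpha$ is $\alpha(v)\,\omega/\pi$. This gives the integral formula (see \cite{BI07,BI09}, and compare \cite[Proposition 5.10]{DLP}):
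\begin{equation}\label{eq:formula}
\int_{\GG}c(gt)\,dg=\alpha(v)\,\beta(t)\qquad\text{for almost every }t\in S^{(3)}.
\end{equation}

A linear form of norm at most $1$ on $\HH_2(\G,\R)$ extends, by the Hahn--Banach theorem, from cycles to a cocycle bounded by $1$. Hence \emph{the unit ball of the dual norm on $\HH^2(M,\R)$ consists of the classes of the boundary cocycles with $\|c\|_\infty\leq1$}. The Milnor--Wood inequality of \cite{BI07} takes the following form.

\begin{lemma}\label{lem:MW}
For every $N$, we have $\|v_N\|=\kappa(v_N)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:formula}, $|\alpha(v)|\leq1$ on the dual unit ball, so $\|v\|\leq1$. This argument is valid in every dimension $k\geq1$. We apply it to $N$ and push forward to $M$, which gives $\|v_N\|\leq1$. Conversely, $1=\kappa(v_N)\leq\|v_N\|$.
\end{proof}

\section{Cycles close to chains}\label{sec:cycles}

\subsection{Projection to a complex geodesic}
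Let $t=(x,y,z)\in S^{(3)}$, and let $D$ be the complex geodesic whose boundary contains $x$ and $y$. Let $p$ be the orthogonal projection of $z$ to $D$, with $p=z$ if $z\in\partial D$. We set
$$t'=(x,y,p),\qquad \theta(t)=\pi(1-|\beta(t)|).$$
Toledo \cite{Tol} used this projection to compute the K\"ahler area of $t$. We estimate the error it makes on the other cocycles.

\begin{lemma}\label{lem:proj}
For $\eta$ and $f$ as in Section~\ref{sec:bc}, there is a constant $C$ such that, for all $t\in S^{(3)}$,
$$|c_\eta(t)-c_\eta(t')|\leq C\,\theta(t)^{1/2},\qquad|c_f(t)-c_f(t')|\leq C\,\theta(t)^{1/3}.$$
\end{lemma}

\begin{proof}
We may assume that $p\in D$. Every alternating cocycle satisfies
\begin{equation}\label{eq:tetra}
c(t)-c(t')=c(p,y,z)-c(p,x,z).
\end{equation}
The ray from $p$ to $z$ is orthogonal to $D$. So each of the triangles $(p,x,z)$ and $(p,y,z)$ has a right angle at $p$ and lies in a totally real plane of curvature $-1/4$. The form $\omega$ vanishes on these planes. Hence $t'$ has area $\pi|\beta(t)|$, and its angle at $p$ is $\theta=\theta(t)$.

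Consider the one-parameter group of isometries that fix $p$, rotate $T_pD$ at unit speed, and are trivial on its orthogonal complement. It fixes $z$. Its element $R$ of parameter $\theta$ or $-\theta$ maps the solid triangle $T=(p,x,z)$ to $(p,y,z)$. At distance $s$ from $p$, the generating Killing field and its covariant derivative are $O(e^s)$, because the curvature is at least $-1$. Since $\eta$ and $\nabla\eta$ are bounded, we get
$$|R^*\eta-\eta|\leq C\min(1,\theta e^s)$$
at that distance. The sphere of radius $s$ about $p$ meets $T$ in arcs of total length $O(e^{-s/2})$. By \eqref{eq:tetra},
$$|c_\eta(t)-c_\eta(t')|=\Big|\int_T(R^*\eta-\eta)\Big|\leq C'\int_0^\infty\min(1,\theta e^s)\,e^{-s/2}\,ds\leq4C'\theta^{1/2}.$$

For $c_f$, cut off the ideal corners of $T$ and of $RT$ at distance $s$ from $p$. This changes the right-hand side of \eqref{eq:tetra} by $O(e^{-s/2})$. The integrals of $f$ around the two truncated polygons differ by $O(\theta e^s)$. We take $e^s=\max(1,\theta^{-2/3})$.
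\end{proof}

\begin{proposition}\label{prop:lower}
For every holomorphic $2$-form $\eta$ on $M$ there is a constant $C$ such that, for all $a\in\HH_2(M,\R)$,
$$|[\eta](a)|^2\leq C\,\|a\|\,\big(\|a\|-\kappa(a)\big).$$
\end{proposition}

\begin{proof}
The form $\eta$ vanishes on complex geodesics, so $c_\eta(t')=0$ for all $t$. Let $r_j,t_j$ be given by Lemma~\ref{lem:ideal}. Lemma~\ref{lem:proj} and the Cauchy--Schwarz inequality give
$$|[\eta](a)|^2\leq C\Big(\sum_jr_j\,\theta(t_j)^{1/2}\Big)^2\leq\pi C\,\Big(\sum_jr_j\Big)\Big(\sum_jr_j\,(1-\beta(t_j))\Big).$$
We apply \eqref{eq:deficit} and let $\varepsilon$ tend to $0$.
\end{proof}

\subsection{The face supported by the K\"ahler class}

\begin{proposition}\label{prop:face}
The face $F$ is the closed convex hull of the classes $v_N$.
\end{proposition}

\begin{proof}
The set $F$ is closed and convex, and it contains the $v_N$ by Lemma~\ref{lem:MW}.

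For the converse, let $P$ be the bundle of complex lines in $TM$. It is foliated by the canonical lifts of the complex geodesics. For a $2$-form $\xi$ on $P$ or on $M$, let $\xi^\flat$ be the function on $P$ obtained by evaluating $\xi$ on a positive orthonormal frame of the leaves.

Let $a\in F$, and let $r_j,t_j$ be given by Lemma~\ref{lem:ideal}. Then $\sum r_j\leq1+\varepsilon$ and $\sum r_j(1-\beta(t_j))\leq\varepsilon$. In particular, the triples with $\beta(t_j)\leq0$ have total weight at most $\varepsilon$. By H\"older's inequality, $\sum r_j\theta(t_j)^{1/2}$ and $\sum r_j\theta(t_j)^{1/3}$ tend to $0$ with $\varepsilon$. When $\beta(t_j)>0$, the triangle $t'_j$ is positively oriented in its complex geodesic. We lift it to $P$ and denote its area measure by $\mu_j$. The mass of the measure
$$\frac1\pi\sum_{\beta(t_j)>0}r_j\,\mu_j$$
tends to $1$ as $\varepsilon\to0$. Along a subsequence, these measures converge weakly to a probability measure $\mu$ on $P$. By Lemmas~\ref{lem:ideal} and~\ref{lem:proj}, every closed $2$-form $\eta$ on $M$ satisfies
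\begin{equation}\label{eq:bary}
[\eta](a)=\pi\int_P\eta^\flat\,d\mu.
\end{equation}

Let $\lambda$ be a $1$-form on $P$. A unit vector $u\in T^1M$ defines a geodesic $\gamma_u$, and we let $f(u)$ be the value of $\lambda$ on the initial velocity of $s\mapsto\C\gamma_u'(s)$. This function is smooth and odd. By Stokes' theorem, $\int(d\lambda)^\flat d\mu_j=c_f(t'_j)$. The same two lemmas now give $\int(d\lambda)^\flat d\mu=0$.

Thus $\mu$ defines a closed current, positively directed by the foliation. By a theorem of Sullivan \cite[Theorem I.13]{Sul}, such a measure is locally the product of the area of the leaves with an invariant transverse measure. Here a transverse measure is a $\G$-invariant Radon measure on $G/H$, where $H$ is the stabilizer of $D_0$. Since $H$ is unimodular, $\mu$ is the image of an $H$-invariant probability measure on $\GG$. The latter is $W$-invariant, and we decompose it into ergodic components.

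By Proposition~\ref{prop:ratner}, $\mu$ is a countable convex combination of homogeneous measures on the complex lines tangent to submanifolds $N$. The average of $\eta^\flat$ over the lines of $T_qN$ is the ratio $(\eta\wedge\omega^{k-1})/\omega^k$ at $q$, since both are $\U(k)$-invariant linear functions of $\eta$ that equal $1$ on $\omega$. So \eqref{eq:bary} expresses $a$ as a countable convex combination of the $v_N$.
\end{proof}

\section{Cocycles close to the Cartan cocycle}\label{sec:cocycles}

In this section $c$ is a boundary cocycle with $\|c\|_\infty\leq1$, its class is $\alpha\in\HH^2(M,\R)$, and
$$\delta=1-\alpha(v)\in[0,2].$$
The constants do not depend on $c$. We choose $z_0\in\partial D_0$ such that $t_0=(x_0,y_0,z_0)$ satisfies $\beta(t_0)=1$.

\subsection{The current of a cocycle}
Let $h(x,y)=\int_Sc(x,y,w)\,d\nu(w)$. This function is antisymmetric and bounded by $1$, and almost everywhere
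$$c(x,y,z)=h(x,y)+h(y,z)+h(z,x).$$
Triples on a chain form a null set. We reach them through the transitivity of $G$ on pairs, as in \cite[Lemma 2.11]{Poz}.

\begin{lemma}\label{lem:smooth}
For $\psi\in C^\infty(\GG)$, the function
$$u_\psi(t)=\int_{\GG}\psi(g)\,(1-c(gt))\,dg$$
agrees almost everywhere with a smooth function on $S^{(3)}$. On a given compact set, its $C^k$-norm is at most $C\|\psi\|_{C^k}$. If $\psi\geq0$, then for every $t\in S^{(3)}$,
\begin{equation}\label{eq:pinch}
0\leq u_\psi(t)\leq\big(1-(1-\delta)\beta(t)\big)\,\|\psi\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(G)$ with $\sum_{\gamma\in\G}\chi(\gamma g)=1$, and set
$$h_\psi(x,y)=\int_G(\chi\psi)(g)\,h(gx,gy)\,dg.$$
Locally on $S^{(2)}$ we can write $(x,y)=\ell(x,y)\cdot(x_0,y_0)$, where $\ell$ is a smooth map to $G$. Then
$$h_\psi(x,y)=\int_G(\chi\psi)\big(g\,\ell(x,y)^{-1}\big)\,h(gx_0,gy_0)\,dg.$$
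So $h_\psi$ is smooth on $S^{(2)}$, with the stated bounds. The first assertions follow from the identity
\begin{equation}\label{eq:uh}
u_\psi(x,y,z)=\int_{\GG}\psi\ -h_\psi(x,y)-h_\psi(y,z)-h_\psi(z,x).
\end{equation}
Since $1-c\geq0$, formula \eqref{eq:formula} gives \eqref{eq:pinch} for almost every $t$, and hence for every $t$ by continuity.
\end{proof}

Let $d_xh$ be the differential of $h$ in the first variable, in the sense of distributions, and define the closed current
$$\Theta=d\,(d_xh)$$
on $S^{(2)}$. We keep the same letter for its pullback to $T^1\X$ by the map that sends a vector to the endpoints of its geodesic.

\begin{lemma}\label{lem:class}
The current $\Theta$ is $\G$-invariant, and its class in $\HH^2(T^1M,\R)$ is $\pm\pr^*\alpha$.
\end{lemma}

\begin{proof}
For $\gamma,\gamma'\in\G$, set
$$h_\gamma(x,y)=\int c(x,y,w)\,d(\gamma\nu)(w),\qquad k_{\gamma,\gamma'}(x)=\iint c(x,w,w')\,d(\gamma\nu)(w)\,d(\gamma'\nu)(w').$$
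Both families are $\G$-equivariant. The cocycle identity gives $(h_{\gamma'}-h_\gamma)(x,y)=k_{\gamma,\gamma'}(x)-k_{\gamma,\gamma'}(y)$. Therefore
$$d_xh_{\gamma'}-d_xh_\gamma=dk_{\gamma,\gamma'},\qquad d(d_xh_\gamma)=\Theta,$$
and $\Theta$ is invariant. The cocycle identity also shows that $k_{\gamma_1,\gamma_2}-k_{\gamma_0,\gamma_2}+k_{\gamma_0,\gamma_1}$ is the constant \eqref{eq:BM}.

Consider the double complex of $\G$-equivariant cochains with values in currents on $T^1\X$. It computes the cohomology of $T^1M$, since the action is free and proper. The three identities above say that $\Theta$ is cohomologous in it, up to sign, to the cocycle \eqref{eq:BM}, which represents $\pr^*\alpha$.
\end{proof}

For $\xi\in T_{x_0}S$ and $\zeta\in T_{y_0}S$, we consider the mixed derivative
$$b_\psi(\xi,\zeta)=\partial_\xi\partial_\zeta u_\psi(t_0)=-\partial_\xi\partial_\zeta h_\psi(x_0,y_0).$$
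The second equality comes from \eqref{eq:uh}. The average of the translates $g^*\Theta$ against $\chi\psi$ is $d(d_xh_\psi)$. Evaluating it at $(x_0,y_0)$, we get for $A,B\in\fg$
\begin{equation}\label{eq:Theta}
\langle\Theta(A,B),\psi\rangle=b_\psi(Ax_0,By_0)-b_\psi(Bx_0,Ay_0),
\end{equation}
where $Ax_0\in T_{x_0}S$ denotes the infinitesimal action.

\subsection{First derivatives along chains}

\begin{lemma}\label{lem:first}
For $A\in\fw$ and $B\in\fg$ there is a constant $C$ such that
$$|\langle\Theta(A,B),\psi\rangle|\leq C\sqrt\delta\,\|\psi\|_{C^3}\qquad\text{for all }\psi\in C^\infty(\GG).$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:grad}
|du_\psi(t_0)|\leq C\sqrt\delta\,\|\psi\|_{C^2}.
\end{equation}
Writing $\psi$ as the difference of $\psi+\|\psi\|_\infty$ and $\|\psi\|_\infty$, we may assume that $\psi\geq0$. By \eqref{eq:pinch}, $u_\psi\geq0$ and $u_\psi(t_0)\leq\delta\|\psi\|_\infty$. In a coordinate ball of fixed radius $r_0$ about $t_0$, Taylor's formula gives
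$$0\leq\delta\,\|\psi\|_\infty-r\,|du_\psi(t_0)|+Cr^2\|\psi\|_{C^2}\qquad\text{for }0<r\leq r_0.$$
We take $r=r_0\sqrt{\delta/2}$, or let $r\to0$ if $\delta=0$. This proves \eqref{eq:grad}.

Let $(a_s)$ be the one-parameter subgroup of $W$ that fixes $x_0$ and $z_0$. The velocity $\zeta$ of $a_sy_0$ at $s=0$ spans the tangent line of the chain $\partial D_0$ at $y_0$. With $\psi_s(g)=\psi(ga_s^{-1})$, we have $u_\psi(a_st)=u_{\psi_s}(t)$. Differentiating in the first point of $t$, in a direction $\xi\in T_{x_0}S$, gives
$$\partial_{a_s\xi}u_\psi(x_0,a_sy_0,z_0)=\partial_\xi u_{\psi_s}(t_0).$$
We now differentiate at $s=0$. If $\dot\xi\in T_{x_0}S$ and $\dot\psi$ are the derivatives of $a_s\xi$ and $\psi_s$, then
$$b_\psi(\xi,\zeta)=\partial_\xi u_{\dot\psi}(t_0)-\partial_{\dot\xi}u_\psi(t_0).$$
By \eqref{eq:grad}, $|b_\psi(\xi,\zeta)|\leq C\sqrt\delta\,\|\psi\|_{C^3}$. Exchanging the roles of $x_0$ and $y_0$, we get the same bound when $\xi$ is tangent to the chain and $\zeta$ is arbitrary. For $A\in\fw$, both $Ax_0$ and $Ay_0$ are tangent to the chain, and we conclude with \eqref{eq:Theta}.
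\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} (1)]
Let $c$ be the boundary cocycle of $\widehat\alpha$. Let $\eta$ be a holomorphic $2$-form, and let $\Psi$ be given by Lemma~\ref{lem:Psi}. Since $\Psi$ is closed, Lemmas~\ref{lem:class} and~\ref{lem:first} give
$$\Big|C_n\int_M\alpha\wedge\eta\wedge\omega^{n-2}\Big|=\Big|\int_{T^1M}\Theta\wedge\Psi\Big|\leq C\sqrt\delta.$$
The integral on the left depends only on $\alpha^{0,2}$, and it is a perfect pairing between $\HH^{0,2}(M)$ and $\HH^{2,0}(M)$. Letting $\eta$ run through a basis, we get $|\alpha^{2,0}|\leq C\sqrt\delta$.
\end{proof}

\subsection{Second derivatives and rigidity}
We need a special case of a classical property of normal currents \cite[\S4.1]{Fed}, and we include its proof.

\begin{lemma}\label{lem:mass}
Let $\Omega$ be a closed current of degree two whose coefficients are signed Radon measures. These measures vanish on every submanifold $Z$ of codimension at least $3$.
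\end{lemma}

\begin{proof}
Choose coordinates in which $Z=\{s'=0\}$, where $s'=(s_1,\dots,s_r)$ and $r\geq3$. Given indices $i\neq j$, pick $l\leq r$ different from both. We test the equation
$$\partial_l\Omega_{ij}+\partial_i\Omega_{jl}+\partial_j\Omega_{li}=0$$
against $s_l\,\rho(s'/\varepsilon)\,\varphi(s)$, where $\rho$ and $\varphi$ are smooth with compact support and $\rho=1$ near $0$. The first derivatives of this function are bounded independently of $\varepsilon$. As $\varepsilon\to0$, its derivative in $s_l$ tends pointwise to $\varphi\,\mathbf 1_Z$, and its other derivatives tend pointwise to $0$. By dominated convergence, $\int_Z\varphi\,d\Omega_{ij}=0$ for every $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} (2)]
We assume that $\delta=0$, and we have to show that $c=\beta$.

\emph{The coefficients of $\Theta$ are measures.} For $\psi\geq0$, \eqref{eq:pinch} reads $0\leq u_\psi\leq\|\psi\|_\infty(1-\beta)$. Both functions are smooth and vanish at $t_0$. Their Hessians at $t_0$ therefore satisfy
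$$0\leq\mathrm{Hess}\,u_\psi\leq\|\psi\|_\infty\,\mathrm{Hess}\,(1-\beta).$$
Hence $|b_\psi|\leq C\|\psi\|_\infty$, first for $\psi\geq0$ and then for all $\psi$. By \eqref{eq:Theta}, each $\Theta(A,B)$ is a finite signed measure on $\GG$.

\emph{These measures are $W$-invariant.} By Lemma~\ref{lem:first}, the interior product of $\Theta$ with any $A\in\fw$ vanishes. Since $d\Theta=0$, Cartan's formula shows that $\Theta$ is invariant under right translations by $W$. The linear map $A\wedge B\mapsto\Theta(A,B)$, from $\Lambda^2\fg$ to the signed measures on $\GG$, is thus $W$-equivariant. Its image is a finite dimensional representation of $W\simeq\SL_2(\R)$ that preserves the total variation norm. Such a representation is trivial.

\emph{These measures are multiples of the Haar measure.} The positive and negative parts of $\Theta(A,B)$ are $W$-invariant. For a periodic subspace $\Y\neq\X$, the submanifold $Z_\Y$ has codimension at least $4$. By Lemma~\ref{lem:mass}, both parts vanish on the image of $Z_\Y$. There are countably many such $\Y$, so by Proposition~\ref{prop:ratner} almost every ergodic component is the Haar measure.

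We can now conclude. Let $\psi$ have mean zero. Then $\langle\Theta(A,B),\psi\rangle=0$ for all $A,B$. As $G$ is transitive on $S^{(2)}$, the pairs $(Ax_0,Ay_0)$ and $(Bx_0,By_0)$ are arbitrary, so $b_\psi=0$ by \eqref{eq:Theta}. Applying this to the right translates of $\psi$, we see that the mixed derivative of $h_\psi$ vanishes on all of $S^{(2)}$. Since $S\setminus\{x\}$ is connected, $d_xh_\psi(x,y)$ does not depend on $y$. By \eqref{eq:uh}, the function $u_\psi$ is then constant on the connected space $S^{(3)}$. It is also alternating, so it vanishes.

Letting $\psi$ run through a countable dense family of functions of mean zero, we find that $g\mapsto c(gt)$ is essentially constant for almost every $t$. By \eqref{eq:formula}, this constant is $\beta(t)$. Thus $c=\beta$ almost everywhere.
\end{proof}

\section{The shape of the unit ball}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{thm:round}]
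Let $a\in V$ with $\|a\|\leq1$. Then $\kappa(v+a)=1$ and $\|v+a\|\leq2$. A holomorphic $2$-form $\eta$ satisfies $[\eta](v)=0$, so Proposition~\ref{prop:lower} gives
$$|[\eta](a)|^2\leq2C\,(\|v+a\|-1).$$
The maximum of $|[\eta](a)|$ over a basis of holomorphic $2$-forms is a norm on $V$. This proves the lower bound.

For the upper bound, choose $\alpha$ in the dual unit ball with $\alpha(v+a)=\|v+a\|$, and set $\delta=1-\alpha(v)$. The class $\alpha$ comes from a bounded class of norm at most $1$. Since $a$ annihilates $\HH^{1,1}(M)$, Theorem~\ref{thm:max}~(1) gives $|\alpha(a)|\leq C\sqrt\delta\,\|a\|$. Hence
$$\|v+a\|\leq1-\delta+C\sqrt\delta\,\|a\|\leq1+\frac{C^2}{4}\|a\|^2.$$

If $h^{2,0}(M)>0$, take a non-zero $a\in V$. For a polyhedral norm, $s\mapsto\|v+sa\|$ would be affine on some interval $[0,s_0]$ with $s_0>0$. The upper bound would force its slope to be zero, which contradicts the lower bound.
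\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
Let $n=2$. The Chern numbers of $M$ satisfy $c_1^2=3c_2>0$, so Noether's formula reads
$$1-h^{1,0}+h^{2,0}=c_2/3>0.$$
If the norm is polyhedral, then $h^{2,0}=0$ by Theorem~\ref{thm:round}. It follows that $h^{1,0}=0$, $c_2=3$ and $b_2=1$, so $M$ is a fake projective plane. Conversely, a norm on a line is polyhedral.

For any $n\geq2$, Kazhdan \cite{Kaz} constructed cocompact arithmetic lattices $\G<G$ with $b_1(\G)>0$, and we may take them torsion-free. There is then a non-zero $\G$-invariant holomorphic $1$-form $\lambda$ on $\X$. We have $\lambda\wedge g^*\lambda\neq0$ for a suitable rotation $g$ about a point where $\lambda$ does not vanish. This condition on $g$ is open, and the commensurator of $\G$ is dense in $G$, so we may choose $g$ in the commensurator. The form $\lambda\wedge g^*\lambda$ descends to the closed manifold $(\G\cap g^{-1}\G g)\backslash\X$, to which Theorem~\ref{thm:round} applies.
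\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:face}]
A norm on a finite dimensional space is differentiable at a unit vector exactly when it has a unique supporting linear form there. If $\alpha$ lies in the dual unit ball and $\alpha(v)=1$, then $\alpha=\kappa$ by Theorem~\ref{thm:max}~(2). This proves the first assertion, and the second is Proposition~\ref{prop:face}.

If the norm is polyhedral, then $v$ lies in a face of codimension one. The linear form that defines this face supports the ball at $v$, so it is $\kappa$, and the face is $F$. Hence $F$ spans $\HH_2(M,\R)$, and so do the classes $v_N$.
\end{proof}

\end{document}
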